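\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{lcor}[lthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\title{Every mock theta function is a linear combination of Appell--Lerch sums}
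\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Identities for mock theta functions usually contain a modular term which has to be found one case at a time. This is so for the Mock Theta Conjectures, for dissections of Dyson's rank, and for the convolution identities recently obtained through holomorphic projection by Bradley-Thrush, Garvan, Kalita, and Rolen. Zwegers' theory expresses a general mock theta function by Appell--Lerch sums only up to an unspecified weakly holomorphic modular form.

We show that this modular form can always be removed. Every mock theta function of weight $1/2$, of any level and with poles of any order at the cusps, is a finite linear combination, with constant coefficients, of Appell--Lerch sums at torsion points. In weight $3/2$ the same holds with first derivatives. The main step is to prove that the weakly holomorphic modular forms of weight $1/2$ are spanned by theta quotients of one fixed shape. We prove an analogue of this in every positive half-integral weight.

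It follows that this one shape of product suffices for Mock Theta Conjectures of all orders, and that every mock theta function of weight $1/2$ is a finite sum of series whose convolution identities have no modular term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mock theta functions have been studied through Lambert series since the work of Watson~\cite{Watson}. His identity for Ramanujan's third order function $f(q)$ reads
\[
(q;q)_\infty\sum_{n\geq0}\frac{q^{n^2}}{(-q;q)_n^2}=2\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1+q^n},
\]
where $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. The first factor is a theta function, so comparing coefficients gives a convolution identity whose right side is a sum over divisors.

The basic series with this property is the \emph{Appell--Lerch sum}. In the notation of Hickerson and Mortenson~\cite{HM}, it is
\[
m(x,q,z):=\frac{1}{(z;q)_\infty(q/z;q)_\infty(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(n-1)/2}z^n}{1-q^{n-1}xz}.
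\]
Ramanujan's sixth order function $\phi(q)$ equals $2m(q,q^3,-1)$. Other identities carry an extra modular term. For example, one of the Mock Theta Conjectures, proved by Hickerson~\cite{Hickerson}, is equivalent to
\begin{equation}\label{eq:f0}
\sum_{n\geq0}\frac{q^{n^2}}{(-q;q)_n}=2m(q^{14},q^{30},q^4)+2q^{-2}m(q^4,q^{30},q^4)+\frac{(q^5;q^5)_\infty(q^5;q^{10})_\infty}{(q;q^5)_\infty(q^4;q^5)_\infty}.
\end{equation}
Appell--Lerch expressions for the classical mock theta functions are collected in~\cite{HM}.

Following Zwegers~\cite{Zwegers} and Zagier~\cite{Zagier}, the classical list has been replaced by a definition. A \emph{mock theta function} of weight $1/2$ or $3/2$ is the holomorphic part of a harmonic Maass form on a congruence subgroup whose shadow is a linear combination of unary theta functions. We allow the shadow to be zero. The generating function of the Hurwitz class numbers is an example of weight $3/2$. By matching shadows, one sees that every mock theta function of weight $1/2$ is a combination of Appell--Lerch sums \emph{plus a weakly holomorphic modular form}. The function $g_2$ of Gordon and McIntosh is universal in the same sense; see~\cite{BR,GM,Kang}. This argument gives no information about the modular form.

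Holomorphic projection leads to a similar unknown term. Building on work of Imamo\u{g}lu, Raum, and Richter~\cite{IRR}, Bradley-Thrush, Garvan, Kalita, and Rolen~\cite{BGKR} multiply third order mock theta functions by cubes of eta functions. They obtain an explicit double series plus a modular form of weight $2$, which they identify by a dimension count. The method requires the poles at the cusps to be small, and the spaces to be searched grow with the level. Those authors propose Mock Theta Conjectures for Zagier's functions of higher order as the next goal. Nasri-Roudsari~\cite{NR} has since proved Garvan's conjecture of order $11$. There each modular term is a sum of six theta quotients, and each quotient involves all five theta functions of modulus $11$.

It is thus natural to ask whether new kinds of modular terms are needed as the level and the poles grow. We show that they are not. Put $e(z):=e^{2\pi iz}$ and $q^r:=e(r\tau)$ for $\tau$ in the upper half-plane $\mathbb H$, and let $\eta(\tau):=q^{1/24}(q;q)_\infty$. We use Zwegers' normalizations
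\[
\vartheta(z):=\sum_{n\in\frac12+\Z}e\big(n(z+\tfrac12)\big)q^{n^2/2},\qquad
\mu(z_1,z_2):=\frac{e(z_1/2)}{\vartheta(z_2)}\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}e(nz_2)}{1-q^ne(z_1)}.
\]
For $x=(x_1,x_2)\in\Q^2$, write $x_\tau:=x_1\tau+x_2$. Call a pair $x,y\in\Q^2\setminus\Z^2$ \emph{admissible} if $w:=x-y$ satisfies $|w_1|\leq1/2$. For such a pair, define
\[
\mu_{x,y}(\tau):=q^{-w_1^2/2}\mu(x_\tau,y_\tau),\qquad
\mu^*_{x,y}(\tau):=q^{-w_1^2/2}\Big(\frac1{2\pi i}\frac{\partial\mu}{\partial z_1}-w_1\mu\Big)(x_\tau,y_\tau).
\]
Up to a root of unity, $\mu_{x,y}$ equals $q^{-(w_1-1/2)^2/2}\,m(e(w_\tau),q,e(y_\tau))$. A \emph{rescaling} of a function $F(\tau)$ is a function $F(\lambda\tau+\nu)$ with $\lambda\in\Q_{>0}$ and $\nu\in\Q$. It replaces $q$ by a root of unity times a power of $q$. Linear combinations are always finite, with constant complex coefficients.

We can now state the main theorem.

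\begin{lthm}\label{thm:main}
Let $F$ be a $q$-series.
\begin{enumerate}[label=\textup{\alph*.},itemsep=.5em]
\item $F$ is a linear combination of rescalings of the functions $\mu_{x,y}$ if and only if it is the sum of a constant and a mock theta function of weight $1/2$.
\item $F$ is a linear combination of rescalings of the functions $\mu^*_{x,y}$ if and only if it is a mock theta function of weight $3/2$.
\end{enumerate}
\end{lthm}

The difficulty lies in the case of zero shadow. For admissible $x,y$, and for $z\in\Q^2$ with $x+z,\,y+z\notin\Z^2$, put
\begin{equation}\label{eq:Pi}
\Pi_{x,y,z}(\tau):=q^{-w_1^2/2}\,\frac{\eta^3(\tau)\,\vartheta(z_\tau)\,\vartheta(x_\tau+y_\tau+z_\tau)}{\vartheta(x_\tau)\,\vartheta(y_\tau)\,\vartheta(x_\tau+z_\tau)\,\vartheta(y_\tau+z_\tau)}.
\end{equation}
For $r\geq1$, put $\mu^{(r)}_{x,y}:=q^{-w_1^2/2}\big((\partial_{z_1}+\partial_{z_2})^r\mu\big)(x_\tau,y_\tau)$. Let $M^!_k$ be the space of all weakly holomorphic modular forms of weight $k$ on congruence subgroups.

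\begin{lthm}\label{thm:span}
The following hold.
\begin{enumerate}[label=\textup{\alph*.},itemsep=.5em]
\item The space $M^!_{1/2}$ is spanned by the rescalings of the theta quotients $\Pi_{x,y,z}$.
\item For each $r\geq1$, the space $M^!_{r+1/2}$ is spanned by the rescalings of the functions $\mu^{(r)}_{x,y}$.
\end{enumerate}
\end{lthm}

Let $p(n)$ be the partition function, and let $N(r,t,n)$ count the partitions of $n$ whose Dyson rank is congruent to $r$ modulo $t$.

\begin{lcor}\label{cor:main}
In weight $1/2$, the following hold.
\begin{enumerate}[label=\textup{\alph*.},itemsep=.5em]
\item Two mock theta functions with the same shadow differ by a linear combination of rescalings of the quotients~\eqref{eq:Pi}. Thus these products suffice for identities of the type~\eqref{eq:f0} in every order.
\item For all integers $t,\ell\geq1$ and $r,d$, the series
\[
\sum_{n\equiv d\ (\mathrm{mod}\ \ell)}\Big(N(r,t,n)-\frac{p(n)}{t}\Big)q^{n-1/24}
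\]
is a linear combination of rescalings of the functions $\mu_{x,y}$.
\item Every mock theta function is a finite sum of series $F_i$, each of which satisfies a convolution identity $\theta_iF_i=\Lambda_i$. Here $\theta_i$ is a nonzero unary theta function of weight $1/2$ and $\Lambda_i$ is a single Lambert series.
\end{enumerate}
\end{lcor}

\begin{remark}
These are existence theorems. The proof does not produce short identities such as~\eqref{eq:f0}, and we make no claim that the rank generating function alone can replace $\mu$. The series $\mu_{x,y}$ and $\mu^*_{x,y}$ have cyclotomic coefficients. Hence the constants in Theorem~\ref{thm:main} may be taken in the field generated by the roots of unity and the coefficients of $F$.
\end{remark}

\begin{remark}
Both parameters of a rescaling are needed. With $\lambda=1$ one obtains only poles of order at most $1/8$ at the cusp $\infty$. With $\nu=0$ one obtains only poles of order at most $1/8$ at the cusp $1$.
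\end{remark}

\begin{remark}
Each generator in Theorem~\ref{thm:span} is an Eisenstein series divided by a single theta function. The closest earlier spanning theorems concern \emph{products} of Eisenstein series and \emph{holomorphic} forms of integral weight. They are due to Kohnen and Zagier~\cite{KZ}, Borisov and Gunnells~\cite{BG}, Khuri-Makdisi~\cite{KM}, and Raum and Xia~\cite{RX}. From these works we borrow the use of Rankin--Selberg unfolding, and from~\cite{RX} the reduction to translation-invariant forms. The observation that suitable combinations of such mock modular series are modular appears in~\cite{BOR,Kang,Zwegers}. Theorem~\ref{thm:span}(a) is a converse to it.
\end{remark}

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and recalls when the poles of a modular form can be prescribed. Section~\ref{sec:trans} relates Appell--Lerch sums to Eisenstein series, and Section~\ref{sec:rep} studies the action of a finite group on theta functions. In Section~\ref{sec:formula}, we treat forms with poles of order at most $1/8$. We do this by expressing certain Petersson products as a sesquilinear form in periods of cusp forms. In Section~\ref{sec:proof}, we reduce to this case by repeatedly halving the order of the poles. In weight $1/2$ the reduction is obstructed by cuspidal theta functions, and Section~\ref{sec:rep} allows us to avoid them.

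\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and conventions}
We refer to~\cite{BFOR} for harmonic Maass forms. In weight $3/2$, the shadow is allowed to be non-cuspidal. We write $\tau=u+iv$ and $T:=\sm1101$, and $\Gamma^0(N)$ is the group of matrices in $\SL_2(\Z)$ whose upper right entry is divisible by $N$.

Let $\theta(\tau):=\sum_{n\in\Z}q^{n^2}$. For $\gamma=\sm abcd\in\Gamma_0(4)$, put $J(\gamma,\tau):=\theta(\gamma\tau)/\theta(\tau)$. Then $J^2=\chi_{-4}(d)(c\tau+d)$, where $\chi_{-4}:=\left(\frac{-4}{\cdot}\right)$. For $k\in\frac12\Z$, the group $\Gamma_1(4)$ acts in weight $k$ by
\[
(F|[\gamma])(\tau):=J(\gamma,\tau)^{-2k}F(\gamma\tau).
\]
A form has \emph{level} $\Gamma\subseteq\Gamma_1(4)$ if it is fixed by $\Gamma$. The space $M_k^!$ consists of the weakly holomorphic forms of level $\Gamma(N)$ for some $N$, and $M_k$ is its subspace of holomorphic forms. Both are stable under the usual slash operators $|_k$ of $\GL_2^+(\Q)$. A form of level $\Gamma(N)$ which is fixed by $T$ has level $\Gamma_1(N)$.

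Let $\lambda$ be a positive integer, and suppose that $\gamma=\sm abcd$ and $\gamma':=\sm a{\lambda b}{c/\lambda}d$ lie in $\Gamma_1(4)$. The formula for $J$ in~\cite{Shimura73} gives
\begin{equation}\label{eq:dilate}
F(\lambda\,\cdot)\big|[\gamma]=\Big(\frac{\lambda}{d}\Big)^{2k}\,\big(F|[\gamma']\big)(\lambda\,\cdot).
\end{equation}

For a cusp $\cc=\gamma\infty$ with $\gamma\in\SL_2(\Z)$, let $\ord_\cc F$ be the least exponent of $q$ in $F|_k\gamma$. Thus $\ord_\cc\eta=1/24$ at every cusp. Cusps $a/c$ are always written in lowest terms, with $\infty=1/0$. We have
\begin{equation}\label{eq:ord}
\ord_{a/c}F(\lambda\tau)=\frac{\gcd(c,\lambda)^2}{\lambda}\,\ord_{\lambda a/c}F,\qquad
\ord_{a/c}\eta(\tau/\lambda)=\frac{\gcd(a,\lambda)^2}{24\lambda}.
\end{equation}
We call $a/c$ \emph{even} or \emph{odd} according to the parity of $c$.

The \emph{unary theta functions} of weights $1/2$ and $3/2$ are
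\begin{equation}\label{eq:unary}
\sum_{n\in\alpha+\Z}e(\beta n)q^{tn^2}\qquad\text{and}\qquad\sum_{n\in\alpha+\Z}n\,e(\beta n)q^{tn^2},
\end{equation}
where $\alpha,\beta\in\Q$ and $t\in\Q_{>0}$. For squarefree $s\geq1$, let $\Theta_s$ be the span of those of weight $1/2$ with $t\in s\Q^{\times2}$. By Poisson summation, $\Theta_s$ is stable under $\SL_2(\Z)$.

\begin{theorem}[Serre and Stark~\cite{SS}]\label{thm:SS}
We have $M_{1/2}=\bigoplus_s\Theta_s$. A form of level $\Gamma(M)$ has nonzero components only for $s\mid M$.
\end{theorem}

This form of the result follows by applying~\cite[Theorem~A]{SS} to $F(M^2\tau)$, which has level $\Gamma_1(M^3)$.

\subsection{Prescribing poles}
We need a version of the duality criterion used by Borcherds~\cite{Borcherds}.

\begin{lemma}\label{lem:ML}
Let $F\in M_k^!$ have level $\Gamma$, a congruence subgroup of $\Gamma_1(4)$. Let $S$ be a $\Gamma$-invariant set of cusps, and let $\rho$ be a $\Gamma$-invariant real function on the cusps. Suppose that
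\begin{equation}\label{eq:res}
\sum_{\cc\in\Gamma\backslash S}\Res_\cc(Fg\,d\tau)=0
\end{equation}
for every $g\in M^!_{2-k}$ of level $\Gamma$ such that $\ord_\cc g>\rho(\cc)$ at all cusps. Then there is a form $F'\in M_k^!$ of level $\Gamma$ with
\[
\ord_\cc(F-F')\geq-\rho(\cc)\quad(\cc\in S),\qquad\ord_\cc F'\geq-\rho(\cc)\quad(\cc\notin S).
\]
\end{lemma}

\begin{proof}
The function $\theta$ has no zeros in $\mathbb H$, and $\Gamma$ has no elliptic elements. Division by $\theta^{2k}$ therefore identifies forms of weight $k$ with functions on the compact curve $X(\Gamma)$ which are regular away from the cusps. The conditions $\ord_\cc\geq-\rho(\cc)$ become $\operatorname{div}\geq-D$ for a divisor $D$ supported at the cusps. Since $d\tau$ has a simple pole at each cusp, the differentials with divisor at least $D$ are exactly the $g\theta^{2k}d\tau$ with $g$ as in the statement. The required local expansions define a class in $H^1(X(\Gamma),\mathcal O(D))$. By Serre duality, \eqref{eq:res} says that this class is zero.
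\end{proof}

\section{Transformations and finite group actions}

\subsection{Transformations of Appell--Lerch sums}\label{sec:trans}
We begin with the facts that we need from~\cite[Proposition~1.4 and Theorem~1.11]{Zwegers}.

\begin{prp}[Zwegers]\label{prp:Z}
The following are true.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\mu(z_1,z_2)=\mu(z_2,z_1)=\mu(z_1+\tau,z_2+\tau)=-\mu(z_1+1,z_2)$.
\item $\mu(z_1,z_2)+e(z_2-z_1)q^{-1/2}\mu(z_1+\tau,z_2)=-i\,e\big(\frac{z_2-z_1}2\big)q^{-1/8}$.
\item $\mu_{x+z,y+z}-\mu_{x,y}=i\,\Pi_{x,y,z}$.
\item Put $E(t):=2\int_0^te^{-\pi\xi^2}d\xi$ and
\[
R(z):=\sum_{n\in\frac12+\Z}\Big(\sgn(n)-E\big((n+\operatorname{Im}(z)/v)\sqrt{2v}\big)\Big)(-1)^{n-1/2}e(-nz)q^{-n^2/2}.
\]
Then $\widetilde\mu(z_1,z_2):=\mu(z_1,z_2)+\frac i2R(z_1-z_2)$ transforms as a Jacobi form of weight $1/2$, with index given by the quadratic form $-\frac12(z_1-z_2)^2$ and with the multiplier of $\eta^{-3}$.
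\end{enumerate}
\end{prp}

The next lemma is a well-known consequence, which we include in order to fix the normalizations.

\begin{lemma}\label{lem:shadow}
Each $\mu_{x,y}$ is a constant plus a mock theta function of weight $1/2$, and each $\mu^*_{x,y}$ is a mock theta function of weight $3/2$. The shadows of their rescalings span the unary theta functions of weights $3/2$ and $1/2$, respectively.
\end{lemma}

\begin{proof}
Put $\varphi(z;\tau):=q^{-w_1^2/2}e(-w_1z)\,\widetilde\mu(x_\tau+z,y_\tau)$. By Proposition~\ref{prp:Z}(4) and the usual specialization at torsion points~\cite[Theorem~1.3]{EZ}, all $\gamma$ in some congruence subgroup satisfy
\[
\varphi\Big(\frac z{c\tau+d};\gamma\tau\Big)=J(\gamma,\tau)\,e\Big(\frac{-cz^2}{2(c\tau+d)}\Big)\varphi(z;\tau).
\]
Hence $\varphi(0;\tau)$ and $\partial_z\varphi(0;\tau)$ transform with weights $1/2$ and $3/2$. At the other cusps they have expansions of the same kind, with different $x,y$. Let $\alpha:=w_1+\frac12$ and $\beta:=w_2+\frac12$. We use
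\[
\sgn(t)-E(t)=\pi^{-1/2}\sgn(t)\,\Gamma(\tfrac12,\pi t^2),\qquad
\Gamma(-\tfrac12,t)=2t^{-1/2}e^{-t}-2\Gamma(\tfrac12,t).
\]
These give constants $C_0$ and $C\neq0$ such that
\begin{align*}
\varphi(0;\tau)&=\mu_{x,y}+C_0+C\sum_{n\in\alpha+\Z}\sgn(n)\,e(-\beta n)\,\Gamma(\tfrac12,2\pi n^2v)\,q^{-n^2/2},\\
\frac{\partial_z\varphi(0;\tau)}{2\pi i}&=\mu^*_{x,y}+\frac C2\sum_{n\in\alpha+\Z}|n|\,e(-\beta n)\,\Gamma(-\tfrac12,2\pi n^2v)\,q^{-n^2/2}.
\end{align*}
Here $C_0=0$ unless $|w_1|=1/2$, and a term with $n=0$ in the second sum is read as a limit. Both functions are harmonic. Their shadows are nonzero multiples of the series~\eqref{eq:unary} with $t=1/2$. Every $\alpha$ modulo $1$ and every $\beta$ occurs, and rescaling gives all $t$.
\end{proof}

We turn to Eisenstein series. From now on, fix an integer $\kappa\geq1$ and put $k:=\kappa-\frac12$. For a periodic function $\Phi$ on $\Z^2$, let
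\[
G_\Phi(\tau,s):=\sum_{(m,n)\neq(0,0)}\frac{\Phi(m,n)}{(m\tau+n)^\kappa}\Big(\frac v{|m\tau+n|^2}\Big)^s.
\]
This continues to an entire function of $s$, with moderate growth at the cusps. For $x\in\Q^2/\Z^2$, let $Z(x)$ be its value at $s=1-\kappa$ for the character $\Phi(m,n)=e(mx_2-nx_1)$.

By Kronecker's functional equation~\cite[Chapter~VIII]{Weil}, $Z(x)$ is a nonzero constant, depending only on $\kappa$, times the Hecke-regularized sum $\sum'_{m,n}(x_\tau+m\tau+n)^{-\kappa}$. So for $x\neq0$, and up to a nonzero constant factor, $Z(x)$ is given by the Weierstrass functions of $\Z\tau+\Z$ as
\begin{equation}\label{eq:Weier}
\begin{cases}
\zeta(x_\tau)+(\text{a linear function of }x)&\text{if }\kappa=1,\\
\wp(x_\tau)+(\text{a term independent of }x)&\text{if }\kappa=2,\\
\wp^{(\kappa-2)}(x_\tau)&\text{if }\kappa\geq3.
\end{cases}
\end{equation}
The definition shows that $Z(x)|_\kappa\gamma=Z(x\gamma)$ for $\gamma\in\SL_2(\Z)$, and that
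\begin{equation}\label{eq:dist}
\sum_{y\in(n^{-1}\Z/\Z)^2}Z(x+y)=n^\kappa Z(nx).
\end{equation}

For $w\in\Q^2\setminus\Z^2$, put
\[
\Delta_w(x):=Z(x+w)-Z(x)\in M_\kappa,\qquad\vartheta_w:=q^{w_1^2/2}\vartheta(w_\tau)\in M_{1/2}.
\]
Up to constant factors, $\vartheta_w$ depends only on $w$ modulo $\Z^2$, and $\SL_2(\Z)$ permutes these forms. They have no zeros in $\mathbb H$, and they have order at most $1/8$ at each cusp. Let $\mathcal E_{\kappa+1}\subseteq M_{\kappa+1}$ be the space of Eisenstein series.

\begin{definition}
Let $\mathcal U\subseteq M_k^!$ be the span of $\eta^{-3}\mathcal E_{\kappa+1}$ and of all quotients $\Delta_w(x)/\vartheta_w$. Let $\mathcal W$ be the span of the rescalings of elements of $\mathcal U$.
\end{definition}

The space $\eta^3\mathcal U$ lies in $M_{\kappa+1}$ and is stable under $\SL_2(\Z)$. Every element of $\GL_2^+(\Q)$ is the product of an element of $\SL_2(\Z)$ and an upper triangular matrix. Hence $\mathcal W$ is stable under $\GL_2^+(\Q)$.

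\begin{lemma}\label{lem:U}
If $\kappa=1$, then $\mathcal U$ is the span of the $\Pi_{x,y,z}$. If $\kappa\geq2$, then it is the span of the $\mu^{(\kappa-1)}_{x,y}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prp:Z}(1), the function $\xi\mapsto\mu(x_\tau+\xi,y_\tau+\xi)$ is elliptic. Suppose first that $w=x-y\notin\Z^2$. The poles are then simple and lie at $-x_\tau$ and $-y_\tau$, with residues $\pm1/(2\pi i\,\vartheta(w_\tau))$. Up to a term independent of $\xi$, the function is
\[
\frac{\zeta(x_\tau+\xi)-\zeta(y_\tau+\xi)}{2\pi i\,\vartheta(w_\tau)}.
\]
By~\eqref{eq:Weier} and Proposition~\ref{prp:Z}(3), the proposed generators with $x-y=w$ are therefore nonzero multiples of
\begin{equation}\label{eq:gens}
\frac{\Delta_w(y+z)-\Delta_w(y)}{\vartheta_w}\quad(\kappa=1),\qquad\frac{\Delta_w(y)}{\vartheta_w}\quad(\kappa\geq2).
\end{equation}
The arguments of $\Delta_w$ which occur here are all those different from $0$ and $-w$. We call them regular.

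Now let $x$ be arbitrary, and choose $n>1$ congruent to $1$ modulo the denominators of $x$ and $w$. By~\eqref{eq:dist}, we have $\sum_y\Delta_w(x+y)=n^\kappa\Delta_w(x)$. The point $x+y$ is regular for $y\neq0$, so $\Delta_w(x)$ is a combination of values at regular points. If $\kappa=1$ and $x$ is regular, then the same relation reads
\[
(n-n^2)\Delta_w(x)=\sum_y\big(\Delta_w(x+y)-\Delta_w(x)\big).
\]
In all cases, the functions~\eqref{eq:gens} thus span the same space as all the $\Delta_w(x)/\vartheta_w$.

If $w\in\Z^2$, then we may take $x=y$. Since $\vartheta'(0)=-2\pi\eta^3$, the elliptic function $\mu(\xi,\xi)$ differs from $\wp(\xi)/(4\pi^2i\eta^3)$ by a term independent of $\xi$. The generators are then $\eta^{-3}$ times the differences of torsion values of $\wp$ if $\kappa=1$, and $\eta^{-3}$ times the torsion values of $\wp^{(\kappa-1)}$ if $\kappa\geq2$. By Hecke's description of Eisenstein series~\cite[Chapter~4]{DS}, these span $\eta^{-3}\mathcal E_{\kappa+1}$.
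\end{proof}

Theorem~\ref{thm:span} is therefore the assertion that $\mathcal W=M_k^!$.

\subsection{A finite group acting on theta functions}\label{sec:rep}
Let $N$ be a positive multiple of $12$. Call a squarefree integer $L$, coprime to $N$, \emph{separating} if no squarefree divisor $t>1$ of $N$ is a square modulo $L$. Arbitrarily large separating integers exist: for each such $t$, choose a large prime modulo which $t$ is a nonresidue.

Fix a separating $L$. Let $\mathcal X$ be the set of weakly holomorphic forms, of any weight, which have level $\Gamma(N^jL)$ for some $j$. The group
\[
H:=\SL_2(\Z/L\Z)=\prod_{\ell\mid L}\SL_2(\mathbb F_\ell)
\]
acts on $\mathcal X$. An element $h$ acts as $[\gamma]$, where $\gamma\equiv h\pmod L$ and $\gamma\in\Gamma(N^j)$ with $j$ large. This action respects products, and it fixes each $\eta(\tau/2^n)$.

For an irreducible representation $\sigma$ of $H$, let $P_\sigma$ be the projection onto the $\sigma$-isotypic part. It is given by a central element of $\C[H]$, so it commutes with the action of $\Gamma_1(4)$. It also preserves any system of lower bounds for $\ord_{a/c}$ which depends only on $a$ and $c$ modulo a power of $2$.

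By~\eqref{eq:dilate}, the map $F(\tau)\mapsto F(3\tau)$ is a bijection of $\mathcal X$ which twists the action of $H$ by an automorphism. It carries the $\sigma$-isotypic forms onto the $\sigma'$-isotypic forms for some irreducible $\sigma'$, and it does the same for the conjugate representations $\overline\sigma$ and $\overline{\sigma'}$.

\begin{definition}
We call $\sigma$ {\bf obstructed} if $\mathcal X\cap\Theta_s$ contains a nonzero $\overline\sigma$-isotypic form for some $s$ whose odd part is congruent to $7$ modulo $8$.
\end{definition}

\begin{lemma}\label{lem:rep}
If $\sigma$ is nontrivial on every factor $\SL_2(\mathbb F_\ell)$ of $H$, then $\sigma$ and $\sigma'$ are not both obstructed.
\end{lemma}

\begin{proof}
We first show that $\overline\sigma$ occurs in $\mathcal X\cap\Theta_s$ for at most one $s$. For a prime $\ell\mid L$, let $T_\ell\in H$ be the matrix $T$ in the factor $\SL_2(\mathbb F_\ell)$. Its conjugates generate that factor. Hence it has an eigenvalue $e(r_\ell/\ell)\neq1$ in $\overline\sigma$. It acts on forms as $T^b$, where $b\equiv1\pmod\ell$ and $b\equiv0\pmod{N^jL/\ell}$.

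If $\overline\sigma$ occurs in $\mathcal X\cap\Theta_s$, then $\Theta_s$ contains an eigenvector for this eigenvalue. Its exponents lie in $r_\ell/\ell+\Z_\ell$, and so $s\in\ell r_\ell\,\Q_\ell^{\times2}$. Also $s\mid NL$ by Theorem~\ref{thm:SS}. If $\tilde s$ has the same properties, then the squarefree part of $s\tilde s$ divides $N$ and is a square modulo $L$. Since $L$ is separating, $s=\tilde s$.

Suppose now that $\sigma$ is obstructed, so that this unique $s$ has odd part $7$ modulo $8$. Then $\overline{\sigma'}$ occurs only for the square class of $3s$, whose odd part is $5$ modulo $8$.
\end{proof}

\section{A formula for Petersson products}\label{sec:formula}

The goal of this section is Proposition~\ref{prp:small}, which treats forms with small poles. We use only the theta functions $\vartheta_w$ with $w=(\frac12,4t)$ and $t\in\Q$. Evaluated at $8\tau$, the form $\eta^3/\vartheta_w$ is a constant multiple of
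\[
K_t(\tau):=\frac{\eta^3(8\tau)}{\sum_{n\in\Z}(-1)^ne(4nt)q^{4n^2}}.
\]
Put $\varepsilon(m,n):=\chi_{-4}(m)$ if $m\equiv n\pmod4$, and $\varepsilon(m,n):=0$ otherwise.

\begin{lemma}\label{lem:K}
We have
\[
K_t(\tau)=\sum_{m,n\geq1}\varepsilon(m,n)\,e\big(t(n-m)\big)\,q^{mn}.
\]
If $t$ has denominator $D$ and $\gamma=\sm abcd\in\Gamma_0(64D^2)$, then $K_t|_1\gamma=\chi_{-4}(d)K_{dt}$.
\end{lemma}

\begin{proof}
We start from the classical partial fraction expansion
\[
\frac{(q;q)_\infty^3}{\sum_{n}(-1)^nq^{n(n-1)/2}\xi^n}=\sum_{j\in\Z}\frac{(-1)^jq^{j(j+1)/2}}{1-\xi q^j}.
\]
Replace $q$ by $q^8$, put $\xi=e(4t)q^4$, and multiply by $q$. Expanding the denominators gives
\[
K_t=\Big(\sum_{j,l\geq0}-\sum_{j,l<0}\Big)(-1)^je(4lt)\,q^{(2j+1)(2j+1+4l)}.
\]
In the first sum, put $(m,n)=(2j+1,2j+1+4l)$. In the second, put $(m,n)=(-2j-1-4l,-2j-1)$. These give the terms with $m\leq n$ and with $m>n$, respectively.

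Next let $\theta(z,\tau):=\sum_ne(2nz)q^{n^2}$. Jacobi's transformation law gives $\theta(z,\gamma\tau)=J(\gamma,\tau)\theta(dz,\tau)$ whenever $\gamma\in\Gamma_0(4)$ and $cz,cz^2\in\Z$. The denominator of $K_t$ is $\theta(2t+\frac14,4\tau)$. For $\gamma\in\Gamma_0(64D^2)$, it therefore transforms into $J$ times the denominator of $K_{dt}$. The numerator is multiplied by $J^3$, and $J^2=\chi_{-4}(d)(c\tau+d)$.
\end{proof}

Let $f=\sum_{n\geq1}c(n)q^n$ be a cusp form of weight $\kappa+1$ on $\Gamma_0(N)$ with character $\psi$ modulo $N$, where $64\mid N$. Define
\begin{equation}\label{eq:b}
b(m,n):=\varepsilon(m,n)\sum_{\delta\mid\gcd(m,n)}\overline{\psi(\delta)}\,\delta^\kappa\,\overline{c(mn/\delta^2)},\qquad
B(t,s):=\sum_{m,n\geq1}\frac{b(m,n)\,e(t(n-m))}{(mn)^{\kappa+s}}.
\end{equation}
The sum over $\delta$ is symmetric in $m$ and $n$. It is the conjugate of the $n$th coefficient of the image of $f$ under the $m$th Hecke operator. Hence every row and every column of the array $b$ is the coefficient sequence of a form in $\mathcal S:=S_{\kappa+1}(\Gamma_1(16N))$. This space is finite-dimensional and stable under conjugation of coefficients. If the forms $h_i=\sum_nh_i(n)q^n$ are a basis, then there are constants $\beta_{ij}$ with
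\begin{equation}\label{eq:beta}
b(m,n)=\sum_{i,j}\beta_{ij}\,\overline{h_i(m)}\,h_j(n).
\end{equation}
For $h\in\mathcal S$ and $t\in\Q$, the series $\sum_nh(n)e(nt)n^{-s}$ continues to an entire function. Its value at $s=1$ is $-2\pi i\,I_t(h)$, where $I_t(h):=\int_t^{i\infty}h(z)\,dz$. Thus $B(t,s)$ is entire in $s$, and
\begin{equation}\label{eq:Bperiod}
B(t,1-\kappa)=4\pi^2\sum_{i,j}\beta_{ij}\,\overline{I_t(h_i)}\,I_t(h_j).
\end{equation}

\begin{theorem}\label{thm:RS}
Let $t\in\Q$ have denominator $D$. Put $M:=ND^2$ and $\chi:=\chi_{-4}\overline\psi$. Let $\Phi$ be the characteristic function of the pairs $(m,n)\equiv(0,1)\pmod M$. Then
\[
\int_{\Gamma_1(M)\backslash\mathbb H}G_\Phi(\tau,s)K_t(\tau)\overline{f(\tau)}\,v^{\kappa+1}\frac{du\,dv}{v^2}
=\frac{\Gamma(\kappa+s)}{(4\pi)^{\kappa+s}}\sum_{\substack{d\mid M\\ d\ \mathrm{squarefree}}}\frac{(-1)^{\omega(d)}\chi(d)}{d^{\kappa+2s}}\,B(dt,s),
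\]
where $\omega(d)$ is the number of prime factors of $d$.
\end{theorem}

\begin{proof}
By analytic continuation, we may assume that $\operatorname{Re}(s)$ is large. Let $Q_s:=\sum_{\gamma}v^s|_\kappa\gamma$, where $\gamma$ runs over $\langle T\rangle\backslash\Gamma_1(M)$. For $\delta$ coprime to $M$, choose $\gamma_\delta\in\Gamma_0(M)$ with lower right entry congruent to $\delta$ modulo $M$. Sorting the pairs $(m,n)$ by their greatest common divisor gives
\[
G_\Phi(\cdot,s)=\sum_{\gcd(\delta,M)=1}\delta^{-\kappa-2s}\,Q_s|_\kappa\gamma_\delta^{-1}.
\]
In the term with index $\delta$, we change variables by $\gamma_\delta$. By Lemma~\ref{lem:K}, this replaces $K_t\overline f$ by $\chi(\delta)K_{\delta t}\overline f$. Unfolding $Q_s$ then shows that the integral equals
\[
\frac{\Gamma(\kappa+s)}{(4\pi)^{\kappa+s}}\sum_{\gcd(\delta,M)=1}\frac{\chi(\delta)}{\delta^{\kappa+2s}}A(\delta t,s),\qquad
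A(t,s):=\sum_{m,n\geq1}\frac{\varepsilon(m,n)\overline{c(mn)}\,e(t(n-m))}{(mn)^{\kappa+s}}.
\]
On the other hand, $\varepsilon(\delta m,\delta n)=\chi_{-4}(\delta)\varepsilon(m,n)$, so~\eqref{eq:b} gives
\[
B(t,s)=\sum_{\delta\geq1}\chi(\delta)\delta^{-\kappa-2s}A(\delta t,s).
\]
The formula follows by imposing the condition $\gcd(\delta,M)=1$ through inclusion and exclusion.
\end{proof}

We also need to know that the periods in~\eqref{eq:Bperiod} satisfy no sesquilinear relation.

\begin{lemma}\label{lem:periods}
If $\sum_{i,j}\beta_{ij}\overline{I_t(h_i)}I_t(h_j)=0$ for all $t\in\Q$, then all $\beta_{ij}$ are zero.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of real polynomials in $X$ of degree at most $\kappa-1$. It is an absolutely irreducible representation of $\SL_2(\R)$. For $\gamma\in\Gamma:=\Gamma_1(16N)$ and $h\in\mathcal S$, put
\[
r_\gamma(h):=\operatorname{Re}\int_{\gamma\infty}^{i\infty}h(z)(X-z)^{\kappa-1}\,dz\in\mathcal P.
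\]
Then $\gamma\mapsto r_\gamma$ is a cocycle with values in $V:=\Hom_\R(\mathcal S,\mathcal P)$. By the Eichler--Shimura theorem~\cite[Theorem~8.4]{Shimura71}, the cocycle $\gamma\mapsto r_\gamma(h)$ is not a coboundary when $h\neq0$.

Let $\mathcal G$ be the Zariski closure of the subgroup $\{(r_\gamma,\gamma):\gamma\in\Gamma\}$ in the real algebraic group $V\rtimes\SL_2$. It maps onto $\SL_2$, so $\mathcal G\cap V$ is a subrepresentation of $V$. Suppose that this subrepresentation is proper. Since $V$ is a sum of copies of $\mathcal P$, it is then killed by evaluation at some $h\neq0$. The image of $\mathcal G$ in $\mathcal P\rtimes\SL_2$ under this evaluation is the graph of an algebraic cocycle of $\SL_2$. By complete reducibility, such a cocycle is a coboundary. This is a contradiction, so $\mathcal G=V\rtimes\SL_2$.

The coefficient of $X^{\kappa-1}$ in an element of $V$ is a real linear functional on $\mathcal S$. It is the real part of a unique complex linear functional. This defines a real linear surjection $V\to\Hom_\C(\mathcal S,\C)$ which sends $r_\gamma$ to $I_{\gamma\infty}$, where $I_\infty=0$. Hence the functionals $I_{\gamma\infty}$ are Zariski dense in the real vector space $\Hom_\C(\mathcal S,\C)$. It follows that $\sum\beta_{ij}\overline{z_i}z_j=0$ for all complex vectors $(z_i)$, and polarization finishes the proof.
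\end{proof}

\begin{prp}\label{prp:small}
Let $F\in M_k^!$ satisfy $F(\tau+1)=F(\tau)$, and suppose that $\ord_\cc F\geq-1/8$ at every cusp. Then $F\in\mathcal U$.
\end{prp}

\begin{proof}
The form $\eta^3F$ is holomorphic of weight $\kappa+1$ and of some level $\Gamma(N_0)$. The matrix $T$ acts on it by $e(1/8)$. Let $g$ be the component of its cuspidal part which is orthogonal to $\eta^3\mathcal U\cap S_{\kappa+1}(\Gamma(N_0))$. Since $\eta^3\mathcal U$ contains all Eisenstein series, it suffices to prove that $g=0$.

The space $\eta^3\mathcal U$ is stable under $\SL_2(\Z)$, so $T$ also acts on $g$ by $e(1/8)$. This space is closed under averaging over $\Gamma(N_0)$ and under taking cuspidal parts. Hence $g$ is orthogonal to all of $\eta^3\mathcal U$, and so is $g|_{\kappa+1}\gamma$ for every $\gamma\in\SL_2(\Z)$.

The form $g(8\tau)$ lies in $S_{\kappa+1}(\Gamma_1(N))$ for some multiple $N$ of $64$, and its exponents are congruent to $1$ modulo $8$. Let $f=\sum c(n)q^n$ be its component with a given character $\psi$. Then $f$ is a combination of forms $(g|_{\kappa+1}\gamma)(8\tau)$. So it is orthogonal to $h(8\tau)$ for every $h\in\eta^3\mathcal U$.

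We claim that the product $G_\Phi(\tau,1-\kappa)K_t(\tau)$ in Theorem~\ref{thm:RS} has this form. It is a constant times the value at $8\tau$ of $G_\Psi(\cdot,1-\kappa)\,\eta^3/\vartheta_w$. Here $w=(\frac12,4t)$, and $\Psi$ is the characteristic function of the pairs with $m\equiv0\pmod{M/8}$ and $n\equiv1\pmod M$. For these pairs we have $e(mw_2-nw_1)=-1$, and so
\[
\Psi(m,n)=-\tfrac12\big(e(mw_2-nw_1)-1\big)\Psi(m,n).
\]
Expanding the last factor in characters shows that $G_\Psi(\cdot,1-\kappa)$ is a combination of the $\Delta_w(x)$. This proves the claim.

Theorem~\ref{thm:RS} at $s=1-\kappa$ now gives, for every $t\in\Q$,
\[
\sum_{\substack{d\mid ND^2\\ d\ \mathrm{squarefree}}}(-1)^{\omega(d)}\chi(d)\,d^{\kappa-2}B(dt,1-\kappa)=0.
\]
If $d>1$ and $\chi(d)\neq0$, then $d\mid D$, so $dt$ has a smaller denominator than $t$. By induction on $D$, we obtain $B(t,1-\kappa)=0$ for all $t$. Equations~\eqref{eq:beta} and~\eqref{eq:Bperiod} and Lemma~\ref{lem:periods} then give $b(m,n)=0$ for all $m,n$. Taking $m=1$ shows that $c(n)=0$ for $n\equiv1\pmod4$. This holds for every $\psi$, and therefore $g=0$.
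\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:span}}\label{sec:proof}

We first allow arbitrary poles at the odd cusps. We use the notation of Section~\ref{sec:rep}.

\begin{prp}\label{prp:descent}
Let $F\in\mathcal X$ be a $\sigma$-isotypic form of weight $k$ with $F(\tau+1)=F(\tau)$. Suppose that $\ord_\cc F\geq-1/8$ at every even cusp. If $k=1/2$, suppose also that $\sigma$ is not obstructed. Then $F\in\mathcal W$.
\end{prp}

\begin{proof}
Choose $n\geq0$ such that $\ord_\cc F\geq-2^n/8$ at every odd cusp. We use induction on $n$. The case $n=0$ is Proposition~\ref{prp:small}, so let $n\geq1$. The form $F$ has level $\Gamma_1(N^jL)$ for some $j\geq1$. Put
\[
\Gamma:=\Gamma_1(N^jL)\cap\Gamma^0(2^n),\qquad S:=\{a/c:2^n\mid a\},\qquad Y(\tau):=\eta(\tau/2^{n-1})\,\eta(\tau/2^n),
\]
and let $\rho(\cc):=\ord_\cc Y$. Both $S$ and $\rho$ are $\Gamma$-invariant. By~\eqref{eq:ord},
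\begin{equation}\label{eq:rho}
\begin{aligned}
\rho(\cc)&=2^{n-1}/8,&\qquad\ord_\cc\eta^3(\tau/2^n)&=2^n/8&&\qquad(\cc\in S),\\
\rho(\cc)&=\gcd(a,2^n)^2/2^{n+3},&\qquad\ord_\cc\eta^3(\tau/2^n)&=\rho(\cc)&&\qquad(\cc=a/c\notin S).
\end{aligned}
\end{equation}

We check the hypothesis of Lemma~\ref{lem:ML}. If $g$ is as in that lemma, then $g/Y$ is a cusp form of weight $1-k$. For $k\geq3/2$, this forces $g=0$.

Let $k=1/2$. After division by the index of $\Gamma$, the sum in~\eqref{eq:res} is unchanged when $\Gamma$ is replaced by a principal congruence subgroup inside it. The set $S$ is preserved by $\Gamma(2^n)$. Hence this sum is an $H$-invariant bilinear pairing of $F$ and $g$. We may therefore replace $g$ by $P_{\overline\sigma}g$, which has the same level and satisfies the same inequalities. Then $g/Y$ is a $\overline\sigma$-isotypic cusp form of weight $1/2$. The exponents of $g$ at $\infty$ lie in $2^{-n}\Z$, and those of $Y$ lie in $2^{-n}(\frac18+\Z)$. So the exponents of $g/Y$ lie in
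\[
2^{-n-3}(8\Z-1).
\]
Its components in Theorem~\ref{thm:SS} belong to $\mathcal X$ and are $\overline\sigma$-isotypic. Each lies in a space $\Theta_s$ for which the odd part of $s$ is $7$ modulo $8$. Since $\sigma$ is not obstructed, $g=0$. Thus~\eqref{eq:res} holds in all cases.

Let $F'$ be the form given by Lemma~\ref{lem:ML}. Replacing it by $P_\sigma F'$, we may assume that it is $\sigma$-isotypic. By~\eqref{eq:rho} and the bound on $F$, the product $\eta^3(\tau/2^n)F'(\tau)$ is holomorphic at all cusps. Also $T^{2^n}\in\Gamma$. So Proposition~\ref{prp:small} applies to $F'(2^n\tau)$, and $F'\in\mathcal W$. Now consider
\[
F''(\tau):=F(\tau)-\sum_{b\ (\mathrm{mod}\ 2^n)}F'(\tau+b).
\]
This form is $\sigma$-isotypic and fixed by $T$.

At an even cusp $a/c$, every numerator $a+bc$ is odd. Each $F'(\tau+b)$ then has order at least $-2^{-n}/8$, so $\ord_{a/c}F''\geq-1/8$. At an odd cusp, $2^n$ divides $a+bc$ for exactly one class $b$. For this class, $F(\tau)-F'(\tau+b)=(F-F')(\tau+b)$ has order at least $-2^{n-1}/8$. The remaining terms have order at least $-2^{n-2}/8$. By induction $F''\in\mathcal W$, and hence $F\in\mathcal W$.
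\end{proof}

It remains to make the poles at the even cusps small. We do this by writing the given form, up to a form with no such poles, as a trace from a higher level.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
By Lemma~\ref{lem:U}, we must show that every $F\in M_k^!$ lies in $\mathcal W$. After a rescaling, we may assume that $F$ has level $\Gamma_1(N)$ with $12\mid N$. Choose a separating integer $L$ so large that $\ord_\cc F\geq-L/24$ at all cusps.

We apply Lemma~\ref{lem:ML} to $\Gamma:=\Gamma_1(N)\cap\Gamma^0(L)$ and to the set $S$ of even cusps $a/c$ with $L\mid a$. We take $\rho=0$ at the even cusps. At the odd cusps we take $\rho$ so large that, by the valence formula, only $g=0$ has to be tested. This gives a form $F_1$ of level $\Gamma$ such that $F-F_1$ is holomorphic on $S$, and $F_1$ is holomorphic at the other even cusps. Put
\begin{equation}\label{eq:trace}
F_2:=F-\sum_{\gamma\in\Gamma\backslash\Gamma_1(N)}F_1|[\gamma].
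\end{equation}
The cosets correspond, through their top rows, to the points of $\mathbb P^1(\Z/L\Z)$. For each even cusp $\cc$, exactly one coset therefore satisfies $\gamma\cc\in S$. Since $F|[\gamma]=F$, it follows that $F_2$ is holomorphic at all even cusps. The space $\mathcal W$ is stable under $\GL_2^+(\Q)$. By~\eqref{eq:trace}, it thus suffices to prove that $G(\tau):=F_i(L\tau)$ lies in $\mathcal W$ for $i=1,2$.

We have
\begin{equation}\label{eq:margin}
\ord_{a/c}G\geq-1/24\qquad\text{at every even cusp }a/c.
\end{equation}
Indeed, the cusp $La/c$ is even. If $\gcd(c,L)>1$, then it is not in $S$, and $G$ is holomorphic at $a/c$. If $\gcd(c,L)=1$, then~\eqref{eq:ord} divides the order by $L$.

The form $G$ is fixed by $T$. By~\eqref{eq:dilate} and quadratic reciprocity, we have $G|[\gamma]=\left(\frac dL\right)G$ for $\gamma\in\Gamma_1(N)\cap\Gamma_0(L)$. Hence $G\in\mathcal X$, and the diagonal matrices of each factor $\SL_2(\mathbb F_\ell)$ act on $G$ by a nontrivial character. They act on each $P_\sigma G$ by the same character. So $P_\sigma G=0$ unless $\sigma$ is nontrivial on every factor.

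Each $P_\sigma G$ is fixed by $T$ and satisfies~\eqref{eq:margin}. If $k\geq3/2$, or if $\sigma$ is not obstructed, then $P_\sigma G\in\mathcal W$ by Proposition~\ref{prp:descent}. In the remaining case, Lemma~\ref{lem:rep} shows that $\sigma'$ is not obstructed. The form $(P_\sigma G)(3\tau)$ is $\sigma'$-isotypic and fixed by $T$. By~\eqref{eq:ord} and~\eqref{eq:margin}, it has order at least $-1/8$ at the even cusps. Proposition~\ref{prp:descent} applies to it, so again $P_\sigma G\in\mathcal W$. Summing over $\sigma$ gives $G\in\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescalings of mock theta functions are mock theta functions. Hence Lemma~\ref{lem:shadow} proves the ``only if'' statements.

Conversely, let $F$ be a mock theta function of weight $1/2$. By Lemma~\ref{lem:shadow}, we may subtract a combination of rescalings of the $\mu_{x,y}$ so as to leave a constant plus an element of $M^!_{1/2}$. By Theorem~\ref{thm:span}(a) and Proposition~\ref{prp:Z}(3), every element of $M^!_{1/2}$ is itself such a combination. So is every constant, since Proposition~\ref{prp:Z}(2) gives
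\[
\mu_{x,y}+\mu_{x+(1,0),y}=-i\qquad\text{when }x-y=(-\tfrac12,0).
\]
This proves part (a).

In weight $3/2$, Lemma~\ref{lem:shadow} reduces us in the same way to $F\in M^!_{3/2}$. The symmetry of $\mu$ gives $\mu^{(1)}_{x,y}=2\pi i\,(\mu^*_{x,y}+\mu^*_{y,x})$. Part (b) therefore follows from Theorem~\ref{thm:span}(b) with $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The difference in part (a) lies in $M^!_{1/2}$, so Theorem~\ref{thm:span}(a) applies. The series in part (b) is a combination of translates $\tau\mapsto\tau+j/\ell$ of the functions
\[
q^{-1/24}\sum_{n\geq0}\frac{q^{n^2}}{(\xi q;q)_n(q/\xi;q)_n},\qquad\xi^t=1,\ \xi\neq1.
\]
These are mock theta functions by~\cite{BO,Garvan}, so Theorem~\ref{thm:main}(a) applies. For part (c), multiply each Appell--Lerch sum furnished by Theorem~\ref{thm:main}(a) by the corresponding rescaling of $\vartheta_y$.
\end{proof}

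\end{document}
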